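\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\oline}{\overline}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}
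\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Diff}{Diff}

\title{Holomorphic Induction from Smooth Unitary Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected Banach--Lie group and $d$ an elliptic element of its Lie algebra such that $0$ is isolated in the spectrum of $\ad d$. We show that every smooth positive energy representation of $G$ is determined by the representation of the centralizer $H$ of $d$ on its lowest weight space, and that the two representations have isomorphic commutants. Neither norm continuity nor the existence of analytic vectors is assumed. If $G/H$ is simply connected, an algebraic positivity condition describes the representations of $H$ that occur, and we obtain an equivalence of categories. We then prove the commutant theorem for periodic actions on a class of Lie groups containing groups of smooth maps and the Virasoro group. The main tool is a heat semigroup, generated by an infinite sum of squares, which produces analytic vectors for any given finite subset of a Banach--Lie algebra.
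\end{abstract}

\section*{Introduction}

Holomorphic induction reduces the study of certain unitary representations of a Lie group $G$ to those of a subgroup $H$. For Banach--Lie groups the method was developed by Neeb \cite{Ne13}. Let $d\in\g$ be \emph{elliptic}, i.e., $e^{\R\ad d}$ is bounded, and suppose that $0$ is isolated in $\Spec(\ad d)$. Then
\[ \g_\C=\fp^+\oplus\h_\C\oplus\fp^-, \]
where $\h$ is the Lie algebra of the centralizer $H=Z_G(d)$ and $\fp^\pm$ are spectral subspaces of $\ad d$. A unitary representation $(\pi,\cH)$ of $G$ is \emph{smooth} if its space $\cH^\infty$ of smooth vectors is dense. It has \emph{positive energy} if the selfadjoint generator of $\pi(\exp td)$ is bounded below. The closure $V$ of the space $(\cH^\infty)^{\fp^-}$ of smooth vectors annihilated by $\fp^-$ carries a representation $\rho$ of $H$.

Neeb proved that if $\pi$ is smooth of positive energy and $\rho$ is \emph{bounded} (norm continuous), then $\pi$ is holomorphically induced from $\rho$, is determined by $\rho$, and has the same commutant (\cite[Thms.~2.12, 3.7, Cor.~2.16]{Ne13}). Niestijl \cite{Ni23} obtained these conclusions for ground state representations under the weaker hypothesis that the $G$-analytic vectors are dense in the ground state space. Our purpose is to show that no hypothesis of either kind is needed. This enlarges the scope of the theory, since there are irreducible smooth positive energy representations without any non-zero analytic vector (Example~\ref{ex:noan}).

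Section~\ref{sec:1} attaches a generalized Verma module with a hermitian form to every smooth representation $\rho$ of $H$. We call $\rho$ \emph{positive} if the form is positive semidefinite. In that case the module contains a dense set of analytic vectors for any prescribed finite subset of $\g$ (Proposition~\ref{prop:an}). These vectors depend on the subset, but this turns out to be harmless.

In Section~\ref{sec:2} we use them to prove our two main results on holomorphic induction. Both hold for an arbitrary triangular decomposition of the Lie algebra of a connected Banach--Lie group. Theorem~\ref{thm:comm} states that, for holomorphically induced representations, restriction gives a bijection
\[ \Hom_G(\cH_1,\cH_2)\to\Hom_H(V_1,V_2), \]
and that every $H$-smooth vector of $V$ is $G$-smooth. Theorem~\ref{thm:exist} states that, for simply connected $G/H$, a smooth representation of $H$ is inducible if and only if it is positive.

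Section~\ref{sec:3} turns to positive energy. Theorem~\ref{thm:pe} reduces the classification of all smooth positive energy representations of $G$ to a problem on $H$. We then leave the Banach setting. Neeb and Russo call a ground state representation \emph{strict} if it has the same commutant as the representation of the fixed point group on the ground states. They ask whether this always holds for periodic actions on topological groups (\cite[\S2.3]{NR24}). Theorem~\ref{thm:per} answers this affirmatively for smooth representations of a class of Lie groups that includes all connected Banach--Lie groups, groups of smooth maps on compact manifolds, $\Diff(S^1)_+$ and the Virasoro group. The last two are not Baker--Campbell--Hausdorff (BCH) groups, and so lie outside the theory of \cite{Ni23}.

The analysis is done in Appendix~\ref{app}, which is independent of the rest of the paper. We enlarge a given subset of a Banach--Lie algebra to a summable family closed under brackets, and study the sum of the squares of its members. A by-product is that every dense invariant subspace of smooth vectors is dense in the graph topology (Corollary~\ref{cor:core}). For finite dimensional groups this is a theorem of Poulsen \cite{Po72}.

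Several ingredients have predecessors. The commutator estimate in the appendix adapts Nelson's argument \cite{Nel59}, and the random walk approximation follows the idea of Chernoff's product formula \cite{Ch68}. Laplacians with summable coefficients go back to Gross \cite{Gr67}. The form on the Verma module is the classical one of Harish-Chandra and Shapovalov. Representations of Banach--Lie algebras were integrated by means of analytic vectors in \cite{Ne11,Me11}. For bounded $\rho$, a positivity criterion for inducibility appears in \cite[App.~B]{Ne12}, and the theory was extended to BCH Fr\'echet--Lie groups in \cite[App.~C]{Ne14}. In the analytic setting, \cite{Ni23} characterizes inducibility by positive definite functions on $G$. Zellner \cite{Ze15} showed that semibounded representations of Banach--Lie groups have dense analytic vectors. The positive energy representations of the Virasoro group were classified by Neeb and Salmasian \cite{NS15}, using its complex geometry.

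We only induce from representations on which $\fp^+$ acts trivially, as is appropriate for positive energy; \cite{Ne13,Ni23} also allow other extensions. Beyond Banach--Lie groups we prove no existence theorem, and we do not claim to cover every BCH group treated in \cite{Ni23}.

\medskip\noindent
{\bf Notation:} Lie groups are modeled on locally convex spaces and have a smooth exponential function. Scalar products are linear in the first argument. We write $\partial\pi(x)$ for the skew-adjoint generator of $\pi(\exp tx)$, and $u\xi$ for the action of $u\in U(\g_\C)$ on $\xi\in\cH^\infty$. The map $x^*:=-\oline x$ extends to an antilinear antiautomorphism of $U(\g_\C)$ with $\la u\xi,\eta\ra=\la\xi,u^*\eta\ra$. The seminorms $\|u\xi\|$ define the \emph{graph topology} of $\cH^\infty$. A \emph{Banach subalgebra} of a Lie algebra $\h$ is a subalgebra $\fb$ with a complete, conjugation invariant norm on $\fb_\C$ such that $\|[x,y]\|\le\|x\|\|y\|$ and the inclusion into $\h_\C$ is continuous. We use the following known facts.
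\begin{description}
\item[\rm(F1)] In a continuous unitary representation of a Banach--Lie group, a vector $\xi$ is smooth if and only if all maps $(x_1,\dots,x_n)\mapsto\partial\pi(x_1)\cdots\partial\pi(x_n)\xi$ are defined on $\g^n$, multilinear and continuous (\cite[Lemma~3.4]{Ne10}).
\item[\rm(F2)] A dense subspace of the domain of the generator of a unitary one-parameter group is a core if it is invariant under the group (\cite[Thm.~VIII.11]{RS}).
\item[\rm(F3)] A symmetric operator $A$ is essentially selfadjoint if a total set of vectors satisfies bounds $\|A^n\xi\|\le C_\xi^{n+1}n!$. If $A\ge0$, bounds $\|A^n\xi\|\le C_\xi^{n+1}(2n)!$ suffice (Nelson and Nussbaum, \cite[Thms.~X.39, X.40]{RS}).
\end{description}

\tableofcontents

\section{Generalized Verma modules}\label{sec:1}

Throughout, $G$ is a connected Lie group, $H\subseteq G$ is a Lie subgroup, and
\[ \fa=\fp^+\oplus\h_\C\oplus\fp^- \]
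is a dense subalgebra of $\g_\C$. Here $\fp^\pm$ are subalgebras invariant under $\Ad(H)$ and $\ad\h$, with $\oline{\fp^+}=\fp^-$. We speak of the \emph{Banach case} if $G$ is a Banach--Lie group, $\fa=\g_\C$, and $\fp^\pm$ are closed. In that case we fix a conjugation invariant norm on $\g_\C$ such that $\|[x,y]\|\le\|x\|\|y\|$ and the projections onto the three summands are contractive.

\subsection{The hermitian form}

By the Poincar\'e--Birkhoff--Witt Theorem (PBW),
\[ U(\fa)=U(\h_\C)\oplus\big(\fp^+U(\fa)+U(\fa)\fp^-\big). \]
The projection $E$ onto $U(\h_\C)$ satisfies $E(u^*)=E(u)^*$ and $E(ua)=E(u)a$ for $a\in\h_\C$. If $v,w$ are smooth vectors of a unitary representation of $G$ and are annihilated by $\fp^-$, then
\begin{equation}\label{eq:E}
\la uv,w\ra=\la E(u)v,w\ra\qquad\text{for } u\in U(\fa).
\end{equation}

\begin{defn}
Let $(\rho,V)$ be a smooth unitary representation of $H$, and let $\fp^-$ act by zero on $V^\infty$. The module $U(\fa)\otimes_{U(\h_\C+\fp^-)}V^\infty\cong U(\fp^+)\otimes V^\infty$ carries the hermitian form
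\[ \la u\otimes v,u'\otimes v'\ra:=\la E(u'^*u)v,v'\ra, \]
for which $\fa\cap\g$ acts by skew-symmetric operators. We call $\rho$ \emph{positive} if this form is positive semidefinite, i.e., if
\[ \sum_{i,j}\la E(u_j^*u_i)v_i,v_j\ra\ge0 \]
for all finite families $u_i\in U(\fp^+)$, $v_i\in V^\infty$. The quotient by the null space is then a pre-Hilbert $\fa$-module $M(\rho)$. It contains $V^\infty\cong 1\otimes V^\infty$ isometrically.
\end{defn}

Call $S\subseteq\fp^+\cup\h_\C\cup\fp^-$ \emph{saturated} if $S^*=S$ and, for $y,z\in S$, the three components of $[y,z]$ lie in $S\cup\{0\}$.

\begin{lem}\label{lem:count}
Let $S$ be saturated and $z_1,\dots,z_n\in S$. Then $E(z_1\cdots z_n)$ is a sum of products of elements of $S\cap\h_\C$. These products have lengths $m\le n$, and at most $3^nn!/m!$ of them have length $m$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. If $z_n\in\fp^-$, the expression vanishes. If $z_n\in\h_\C$, it equals $E(z_1\cdots z_{n-1})z_n$, and $3^{n-1}(n-1)!/(m-1)!\le3^nn!/m!$. If $z_n\in\fp^+$, we move $z_n$ to the left and obtain
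\begin{equation}\label{eq:rec}
E(z_1\cdots z_n)=\sum_{j<n}E(z_1\cdots z_{j-1}[z_j,z_n]z_{j+1}\cdots z_{n-1}).
\end{equation}
Splitting the brackets into components gives at most $3(n-1)$ words of length $n-1$ in $S$, and the bound follows.
\end{proof}

In particular, if a vector $v$ satisfies $\|y_1\cdots y_mv\|\le C\,8^mm!$ for all $m\ge 0$ and $y_i\in S\cap\h_\C$, then
\begin{equation}\label{eq:48}
\|E(z_1\cdots z_n)v\|\le C(n+1)24^nn!\le C\,48^nn!\qquad\text{for } z_i\in S.
\end{equation}

\subsection{Analytic vectors for finitely many elements}

In this subsection we are in the Banach case.

\begin{lem}\label{lem:sat}
Every finite set $F=F^*\subseteq\fp^+\cup\h_\C\cup\fp^-$ with $\sum_{z\in F}\|z\|\le\frac1{16}$ lies in a countable saturated set $S$ with $\sum_{z\in S}\|z\|\le\frac18$.
\end{lem}

\begin{proof}
Put $S_1:=F$. Let $S_n$ consist of the components of all $[y,z]$ with $y\in S_j$, $z\in S_{n-j}$ and $0<j<n$. Then $S:=\bigcup_nS_n$ is saturated. The sums $\tau_N:=\sum_{n\le N}\sum_{z\in S_n}\|z\|$ satisfy $\tau_N\le\frac1{16}+3\tau_{N-1}^2$, so that $\tau_N\le\frac1{12}$ by induction.
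\end{proof}

\begin{prop}\label{prop:an}
Let $\rho$ be positive and $m\in M(\rho)$.
\begin{description}
\item[\rm(i)] The maps $\g_\C^n\to M(\rho)$, $(z_1,\dots,z_n)\mapsto z_1\cdots z_nm$, are continuous.
\item[\rm(ii)] Let $F=F^*\subseteq\fp^+\cup\h_\C\cup\fp^-$ be finite with $\sum_{z\in F}\|z\|\le\frac1{32}$. Then there are a countable bounded saturated set $S\supseteq F$ and vectors $m_t\in M(\rho)$, $t>0$, such that $m_t\to m$ for $t\to0$ and
\[ \|z_1\cdots z_nm_t\|\le C_t\,192^nn!\qquad\text{for all } n\ge0,\ z_i\in S. \]
\item[\rm(iii)] Every $x\in\g$ is essentially skew-adjoint on $M(\rho)$.
\end{description}
\end{prop}

\begin{proof}
(i) Let $\|\cdot\|_n$ be the norms on $V^\infty$ defined in Appendix~\ref{app} for $\fb=\h$. The union of the unit balls of $\fp^+$, $\h_\C$ and $\fp^-$ is saturated. Applying Lemma~\ref{lem:count} to $z_n^*\cdots z_1^*z_1\cdots z_n$, we find constants $c_n$ with
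\begin{equation}\label{eq:dom}
\|z_1\cdots z_nv\|\le c_n\|z_1\|\cdots\|z_n\|\,\|v\|_{2n}\qquad\text{for } z_i\in\g_\C,\ v\in V^\infty.
\end{equation}
This implies (i), because $M(\rho)=U(\g_\C)V^\infty$.

(ii) Write $m=\sum_ku_kv_k$ with $v_k\in V^\infty$, where each $u_k$ is a product of elements of $\fp^+$. Enlarge $F$ by small multiples of these elements and their adjoints, and choose $S$ by Lemma~\ref{lem:sat}. Let $(P_t)$ be the semigroup which Theorem~\ref{thm:heat} assigns to $\fb=\h$ and $Y=S\cap\h_\C$. It preserves $V^\infty$, and $m_t:=\sum_ku_kP_tv_k$ tends to $m$ by \eqref{eq:dom} and Theorem~\ref{thm:heat}(i).

Each $u_k$ is a multiple of a product $u$ of, say, $\ell$ elements of $S$. By Theorem~\ref{thm:heat}(ii) and \eqref{eq:48},
\[ \|z_1\cdots z_nuP_tv_k\|^2=\la E(u^*z_n^*\cdots z_1^*z_1\cdots z_nu)P_tv_k,P_tv_k\ra\le C\,48^{2n+2\ell}(2n+2\ell)!, \]
with $C$ independent of $n$ and the $z_i$. Now use $(2n+2\ell)!\le16^{n+\ell}(n!\,\ell!)^2$.

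(iii) Let $F$ consist of small multiples of the components of $x$ and their adjoints. Then the $m_t$ are analytic vectors for $x$. As $m$ was arbitrary, (F3) applies.
\end{proof}

\section{Holomorphically induced representations}\label{sec:2}

\begin{defn}\label{def:ind}
A unitary representation $(\pi,\cH)$ of $G$ is \emph{holomorphically induced} from the representation $(\rho,V)$ of $H$ if $V\subseteq\cH$ is a closed $H$-invariant subspace on which $H$ acts by $\rho$, the set $\pi(G)V$ is total in $\cH$, and
\[ \cD:=V\cap(\cH^\infty)^{\fp^-} \]
is dense in $V$. Both $\pi$ and $\rho$ are then smooth, and we put $M:=U(\fa)\cD\subseteq\cH^\infty$. We call a representation of $H$ \emph{inducible} if it arises in this way.
\end{defn}

\begin{rem}
Let $p_V$ be the projection onto $V$. Then $\Phi(\xi)(g):=p_V\pi(g)^{-1}\xi$ realizes $\cH$ as a Hilbert space of sections of $G\times_HV$ with reproducing kernel $p_V\pi(g_1^{-1}g_2)p_V$. For $\xi\in\cH^\infty$, the function $\Phi(\xi)$ is smooth and satisfies the Cauchy--Riemann equations $L_x\Phi(\xi)=0$, $x\in\fp^+$, where $L_x$ is the left invariant vector field. In the Banach case with bounded $\rho$, Definition~\ref{def:ind} agrees with Neeb's definition for the extension vanishing on $\fp^+$ (\cite[Rem.~2.11, Thm.~2.17]{Ne13}). For general $\rho$, the point is to show that $\rho$ determines the kernel, although no identity theorem is available.
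\end{rem}

\subsection{Commutants}

\begin{lem}\label{lem:conn}
Let $(\pi,\cH)$ be a smooth unitary representation of $G$. If $T\in B(\cH)$ commutes with $\pi(\exp\R x)$ for all $x\in\fa\cap\g$, then $T\in\pi(G)'$.
\end{lem}

\begin{proof}
For $\xi,\eta\in\cH^\infty$ we have $\la Tx\xi,\eta\ra+\la T\xi,x\eta\ra=0$ for $x\in\fa\cap\g$, hence for all $x\in\g$ by continuity. So the smooth function $g\mapsto\la T\pi(g)\xi,\pi(g)\eta\ra$ has zero derivative. It is constant because $G$ is connected.
\end{proof}

In the next two statements, $\pi$ is holomorphically induced from $\rho$, and we assume that every finite subset of $\h$ lies in a Banach subalgebra. In the Banach case this assumption is trivially satisfied.

\begin{lem}\label{lem:j}
The representation $\rho$ is positive. There is a linear isometry $j\colon M(\rho)\to\oline M$ with $j(u\otimes v)=uv$ for $v\in\cD$, with $j(v)=v$ for $v\in V^\infty$, and with
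\[ \partial\pi(x)j(m)=j(xm)\qquad\text{for } x\in\fa\cap\g,\ m\in M(\rho). \]
\end{lem}

\begin{proof}
The subspace $\cD\subseteq V^\infty$ is dense in $V$ and $H$-invariant. By Corollary~\ref{cor:core}, each $v\in V^\infty$ is the limit of a net $(v_i)$ in $\cD$ with respect to the graph topology of $\rho$. For $u\in U(\fa)$, equation \eqref{eq:E} gives
\[ \|u(v_i-v_k)\|^2=\la E(u^*u)(v_i-v_k),v_i-v_k\ra. \]
Hence $j(u\otimes v):=\lim_iuv_i$ exists and does not depend on the net. Passing to the limit in \eqref{eq:E}, we see that $j$ is well defined and preserves the hermitian forms. In particular $\rho$ is positive. The last formula holds because $\partial\pi(x)$ is closed.
\end{proof}

\begin{prop}\label{prop:comm}
Suppose that
\begin{equation}\tag{C}\label{eq:C}
\text{every $x\in\fa\cap\g$ is essentially skew-adjoint on $M$, as an operator in $\oline M$.}
\end{equation}
Then $\oline M=\cH$ and $\cD=(\cH^\infty)^{\fp^-}$, and restriction to $V$ is an isomorphism of von Neumann algebras $\pi(G)'\to\rho(H)'$.
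\end{prop}

\begin{proof}
The closure of $x|_M$ generates a unitary one-parameter group on $\oline M$. Since $\partial\pi(x)$ extends this closure, the group is the restriction of $\pi(\exp tx)$. By Lemma~\ref{lem:conn}, applied to the projection onto $\oline M$, this space is $G$-invariant. It contains $V$, so $\oline M=\cH$.

By PBW, $M=\cD+\fp^+M$. Every vector in $(\cH^\infty)^{\fp^-}$ is orthogonal to $\fp^+M$. Hence $V=(\fp^+M)^\perp$ and $\cD=(\cH^\infty)^{\fp^-}$. It follows that $\pi(G)'$ preserves $V$. Restriction is therefore a $*$-homomorphism, and it is injective because $\pi(G)V$ is total.

Since $\rho(H)'$ is spanned by its unitary elements, it remains to extend a unitary $T\in\rho(H)'$. This operator preserves $V^\infty$ and commutes with $U(\h_\C)$. So $u\otimes v\mapsto u\otimes Tv$ defines an isometric automorphism of the $\fa$-module $M(\rho)$. Through $j$ it yields a unitary operator $\widetilde T$ on $\cH$ extending $T$. For $x\in\fa\cap\g$, this operator commutes with $\partial\pi(x)$ on the space $j(M(\rho))\supseteq M$, which is a core by \eqref{eq:C}. Thus $\widetilde T$ commutes with $\pi(\exp\R x)$, and $\widetilde T\in\pi(G)'$ by Lemma~\ref{lem:conn}.
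\end{proof}

\begin{thm}\label{thm:comm}
Assume the Banach case.
\begin{description}
\item[\rm(i)] If $(\pi,\cH)$ is holomorphically induced from $(\rho,V)$, then $(\cH^\infty)^{\fp^-}=V^\infty$. The space $U(\fp^+)V^\infty\cong M(\rho)$ is a core for every $\partial\pi(x)$, $x\in\g$, and restriction is an isomorphism $\pi(G)'\to\rho(H)'$.
\item[\rm(ii)] If $(\pi_k,\cH_k)$ is holomorphically induced from $(\rho_k,V_k)$, $k=1,2$, then restriction is a bijection $\Hom_G(\cH_1,\cH_2)\to\Hom_H(V_1,V_2)$ between the spaces of bounded intertwiners. Under this bijection, unitary operators correspond to unitary operators.
\end{description}
\end{thm}

\begin{proof}
(i) By Lemma~\ref{lem:j}, Proposition~\ref{prop:an}(i) and (F1), the range of $j$ consists of smooth vectors, and $j$ is $\g_\C$-equivariant. Hence $\cD=V^\infty$ and $M=j(M(\rho))$. Now \eqref{eq:C} is Proposition~\ref{prop:an}(iii), and Proposition~\ref{prop:comm} applies.

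(ii) Apply (i) to $\pi_1\oplus\pi_2$, which is holomorphically induced from $\rho_1\oplus\rho_2$.
\end{proof}

\begin{rem}
It suffices here that $G/H$ be connected, i.e., $G=G_0H$. Indeed, an operator $T\in\rho(H)'$ extends uniquely to some $\widetilde T\in\pi(G_0)'$, and uniqueness forces $\pi(h)\widetilde T\pi(h)^{-1}=\widetilde T$ for $h\in H$.
\end{rem}

\subsection{A criterion for inducibility}

\begin{thm}\label{thm:exist}
Assume the Banach case, and let $G/H$ be simply connected. A smooth unitary representation $(\rho,V)$ of $H$ is inducible if and only if it is positive.
\end{thm}

\begin{proof}
Necessity is part of Lemma~\ref{lem:j}. Let $\rho$ be positive, and let $\cH\supseteq V$ be the completion of $M(\rho)$. By Proposition~\ref{prop:an}(iii), the closure of each $x\in\g$ has a unitary exponential $\gamma(x)$.

\smallskip\noindent
{\bf Step 1:} We show that $\gamma(x)\gamma(y)=\gamma(x*y)$ for all $x,y$ in a $0$-neighborhood of $\g$, where $*$ is the BCH product. Put $K:=192$. Choose $\eta>0$ with $12\eta K<1$ and with the following property: in every complex Banach--Lie algebra whose norm satisfies $|[z,z']|\le3|z||z'|$, the BCH series $z*z'$ converges absolutely for $|z|,|z'|\le6\eta$, and its sum has norm less than $1/K$.

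Let $\|x\|,\|y\|<\eta/384$ and $m\in M(\rho)$. Apply Proposition~\ref{prop:an}(ii) to the set $F$ consisting of the components of $x/\eta$ and $y/\eta$ and their adjoints. Let $\fs\subseteq\g_\C$ be the image of $\ell^1(S)$ under $c\mapsto\sum_zc_zz$, with the quotient norm $|\cdot|$. As $S$ is saturated, $\fs$ is a Banach--Lie algebra with $|[z,z']|\le3|z||z'|$. We have $|x|,|y|\le3\eta$, and Proposition~\ref{prop:an}(i),(ii) give
\[ \|z_1\cdots z_nm_t\|\le C_tK^nn!\,|z_1|\cdots|z_n|\qquad\text{for } z_i\in\fs. \]
Consequently the two series
\[ \sum_{a,b\ge0}\frac{s^{a+b}}{a!\,b!}\,x^ay^bm_t\qquad\text{and}\qquad\sum_{n\ge0}\frac1{n!}\big((sx)*(sy)\big)^nm_t \]
converge absolutely and define holomorphic functions on the disc $|s|<2$. Their Taylor series at $0$ agree, since $e^{sx}e^{sy}=e^{(sx)*(sy)}$ in $U(\g_\C)[[s]]$.

On a vector for which the exponential series of $z\in\g$ converges absolutely, its sum is given by $\gamma(z)$. Hence the values at $s=1$ are $\gamma(x)\gamma(y)m_t$ and $\gamma(x*y)m_t$. Letting $t\to0$ proves the claim, because $\eta$ does not depend on $m$.

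\smallskip\noindent
{\bf Step 2:} Let $q\colon\widetilde G\to G$ be the universal covering. By Step~1 and the monodromy principle, there is a homomorphism $\pi\colon\widetilde G\to\mathrm U(\cH)$ with $\pi(\exp x)=\gamma(x)$ for $x\in\g$. It is strongly continuous, since $\|\gamma(x)m-m\|\le\|xm\|$. By (F1) and Proposition~\ref{prop:an}(i), $M(\rho)$ consists of smooth vectors. In particular $V^\infty\subseteq(\cH^\infty)^{\fp^-}$, and $\pi(\widetilde G)V$ is total because its closed span contains $U(\g_\C)V^\infty$.

\smallskip\noindent
{\bf Step 3:} For $x\in\h$, the space $V^\infty$ is a core for $\partial\rho(x)$ by (F2), so that $\gamma(x)|_V=\rho(\exp x)$. The group $\widetilde H:=q^{-1}(H)$ is connected, because $\widetilde G/\widetilde H\cong G/H$ is simply connected. Therefore $\pi(h)|_V=\rho(q(h))$ for all $h\in\widetilde H$. The central subgroup $\ker q\subseteq\widetilde H$ thus acts trivially on $V$, hence on $\cH$. So $\pi$ factors through a representation of $G$, and this representation is holomorphically induced from $\rho$.
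\end{proof}

\section{Positive energy representations}\label{sec:3}

\subsection{Elliptic elements of Banach--Lie algebras}

Let $G$ be a connected Banach--Lie group, and let $d\in\g$ be elliptic with $0$ isolated in $\Spec(\ad d)$. Put $H:=Z_G(d)$, and let $\fp^\pm$ be the spectral subspaces of $-i\ad d$ for the positive and negative parts of its spectrum. By \cite[\S3.1]{Ne13} we are in the Banach case. We need two results of Neeb on a smooth representation $(\pi,\cH)$ of $G$.
\begin{description}
\item[\rm(N1)] If $\pi$ has positive energy, then $\pi(G)(\cH^\infty)^{\fp^-}$ is total in $\cH$ (\cite[Prop.~3.6]{Ne13}).
\item[\rm(N2)] For $s\in\R$, the smooth vectors in the spectral subspace of $-i\partial\pi(d)$ for $[s,\infty[$ form a $\fp^+$-invariant space (\cite[Prop.~3.4(iv)]{Ne13}).
\end{description}

\begin{thm}\label{thm:pe}
For a smooth positive energy representation $(\pi,\cH)$ of $G$, let $\rho$ be the representation of $H$ on $V:=\oline{(\cH^\infty)^{\fp^-}}$.
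\begin{description}
\item[\rm(i)] $\pi$ is holomorphically induced from $\rho$, and $(\cH^\infty)^{\fp^-}=V^\infty$.
\item[\rm(ii)] The functor $\pi\mapsto\rho$ is bijective on bounded intertwiners, and $\rho$ determines $\pi$ up to unitary equivalence. In particular $\pi(G)'\cong\rho(H)'$. So $\pi$ is irreducible, factorial, multiplicity free, a direct sum of irreducibles, or of type {\rm I}, {\rm II} or {\rm III}, exactly when $\rho$ is.
\item[\rm(iii)] If $G/H$ is simply connected, this functor is an equivalence onto the category of positive smooth unitary representations $\rho$ of $H$ for which $-i\partial\rho(d)$ is bounded below.
\end{description}
\end{thm}

\begin{proof}
Assertions (i) and (ii) follow from (N1) and Theorem~\ref{thm:comm}. The representation $\rho$ is positive by Lemma~\ref{lem:j}, and it inherits the lower bound from $\pi$.

Conversely, let $\rho$ be smooth and positive with $-i\partial\rho(d)\ge s$. Theorem~\ref{thm:exist} provides a holomorphically induced representation $\pi$. By Theorem~\ref{thm:comm}, its lowest weight space is $V$, and $U(\fp^+)V^\infty$ is dense in $\cH$. By (N2), this dense space lies in the spectral subspace for $[s,\infty[$. Hence $-i\partial\pi(d)\ge s$.
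\end{proof}

\begin{ex}\label{ex:noan}
We construct an irreducible smooth positive energy representation with no non-zero analytic vector. Let $Z:=\ell^1(\N,\C^2)$ and $G:=\mathrm{Heis}(Z)\rtimes\R$, where $t\in\R$ multiplies the first coordinate of each $z_n\in\C^2$ by $e^{it}$. The generator $d$ of $\R$ is elliptic, with $\Spec(\ad d)=\{0,\pm i\}$.

On $L^2(\R^2)$ we have the Weyl operators $W(z)$, $z\in\C^2$, the number operator $N$ of the first variable, and the position operator $Q$ of the second. Let $\psi=\psi_0\otimes\psi_1$ be a unit vector, where $\psi_0$ is the oscillator ground state and $\psi_1(q)=c\exp(-(1+q^2)^{1/4})$. Then $\psi$ is a Schwartz function with $N\psi=0$, but it is not analytic for $Q$. Since $\sum_n\|W(z_n)\psi-\psi\|\le C\|z\|_1$, the formula
\[ \pi(a,z,t):=e^{ia}\bigotimes_nW(z_n)e^{itN} \]
defines a positive energy representation on $\bigotimes_n(L^2(\R^2),\psi)$. It is irreducible, because $\pi(G)''$ contains all bounded operators acting on finitely many factors.

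The matrix coefficient of $\bigotimes_n\psi$ is $e^{ia}\prod_n\varphi(z_n)$, where $\varphi(z)=\la W(z)\psi,\psi\ra$ is smooth with $\varphi(0)=1$. This product is smooth on $G$, since $\sum_n\log\varphi(z_n)$ is smooth near $0$ in $Z$. A vector with a smooth matrix coefficient is smooth (\cite[Thm.~7.2]{Ne10}), so $\pi$ is smooth.

Let $Q_n$ denote $Q$ acting on the $n$-th factor. These operators come from a bounded sequence in $\g$. An analytic unit vector $\xi$ would therefore satisfy $\sup_n\|Q_n^k\xi\|\le C^{k+1}k!$. For $n\to\infty$, the distribution of $Q_n$ in the state $\xi$ tends to that of $Q$ in the state $\psi$. This gives $\|Q^k\psi\|\le C^{k+1}k!$ for all $k$, a contradiction.
\end{ex}

\subsection{Periodic actions on locally convex Lie groups}

Now let $G$ be a connected Lie group with complete Lie algebra, and let $\alpha$ be a smooth action of $\T=\R/2\pi\Z$ on $G$ by automorphisms. We assume that the identity component $H$ of the fixed point group is a Lie subgroup with Lie algebra $\h=\g^\alpha$. The elements of
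\[ \g_\C^n:=\{x\in\g_\C:(\forall t)\ \alpha_tx=e^{int}x\} \]
are called \emph{homogeneous of degree $n$}. Put $\fp^\pm:=\bigoplus_{\pm n>0}\g_\C^n$. By Fej\'er's Theorem $\fa=\bigoplus_n\g_\C^n$ is dense, so we are in the setting of Section~\ref{sec:1}. We impose one further condition.
\begin{description}
\item[\rm(LB)] For each $R\in\N$, every finite set of homogeneous elements with degrees in $[-R,R]$ lies in the union of continuously included Banach spaces $\fb^n\subseteq\g_\C^n$, $|n|\le R$, with the following properties. Conjugation maps $\fb^n$ isometrically onto $\fb^{-n}$. For $y\in\fb^m$ and $z\in\fb^n$ with $|m+n|\le R$, we have $[y,z]\in\fb^{m+n}$ and $\|[y,z]\|\le\|y\|\|z\|$.
\end{description}

\begin{ex}
(a) Condition (LB) holds if each $\g_\C^n$ is a Banach space: take $\fb^n=\g_\C^n$ and rescale the norms. This covers every Banach--Lie group. For the action by rigid rotations, it also covers $\Diff(S^1)_+$, the Virasoro group, and $C^\infty(S^1,K)_0\rtimes\Diff(S^1)_+$ for any Banach--Lie group $K$.

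(b) Let $G=C^\infty(X,K)_0$, where $X$ is a compact manifold with a circle action and $K$ is a Banach--Lie group. Choose an invariant Riemannian metric on $X$. Given a finite subset of $\g_\C$, choose recursively $w_0=1$ and $0<w_k\le\min_{0<j<k}w_jw_{k-j}$ so small that $\sum_kw_k\|\nabla^kx\|_\infty/k!$ is finite on this subset. By the Leibniz rule, this norm defines a Banach subalgebra. Its intersections with the $\g_\C^n$ verify (LB).
\end{ex}

A \emph{ground state representation} is a unitary representation $(\pi,\cH)$ of $G$ together with a selfadjoint operator $N\ge0$ such that
\[ e^{itN}\pi(g)e^{-itN}=\pi(\alpha_tg) \]
and $\pi(G)V$ is total for $V:=\ker N$. Since $\alpha$ is periodic, every representation admitting a covariant $N\ge0$ becomes a ground state representation for a suitable choice of $N$ (\cite[\S2.1]{NR24}).

\begin{thm}\label{thm:per}
Assume {\rm(LB)}. Every smooth ground state representation $(\pi,\cH)$ is holomorphically induced from the representation $\rho$ of $H$ on $V=\ker N$, and restriction is an isomorphism $\pi(G)'\to\rho(H)'$. In particular, $\pi$ is strict. For two such representations, restriction is a bijection $\Hom_G(\cH_1,\cH_2)\to\Hom_H(V_1,V_2)$, and $\rho$ determines $\pi$ up to unitary equivalence.
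\end{thm}

\begin{proof}
The operator $e^{2\pi iN}$ commutes with $\pi(G)$ and fixes $V$, so it is the identity. Thus $\cH$ is the direct sum of the spaces $\cH_k:=\ker(N-k)$, $k\ge0$.

The projections $\frac1{2\pi}\int_0^{2\pi}e^{-ikt}e^{itN}\,dt$ preserve $\cH^\infty$, as one sees by differentiating $\pi(g)e^{itN}\xi=e^{itN}\pi(\alpha_{-t}g)\xi$ with respect to $g$ under the integral. Put $\cH_k^\infty:=\cH_k\cap\cH^\infty$. By Fej\'er's Theorem, $\sum_k\cH_k^\infty$ is dense in $\cH^\infty$ for the graph topology. Moreover $\g_\C^n\cH_k^\infty\subseteq\cH_{k+n}^\infty$. Hence $\pi$ is holomorphically induced from $\rho$ with $\cD=\cH_0^\infty$, and $M$ is the sum of the spaces $M_k:=M\cap\cH_k$.

By (LB), finite subsets of $\h$ lie in Banach subalgebras. In view of Proposition~\ref{prop:comm}, applied also to $\pi_1\oplus\pi_2$, it only remains to verify \eqref{eq:C}. Fix $x\in\fa\cap\g$. Let $F$ consist of its homogeneous components and their adjoints, and put $A:=\sum_{z\in F}z^*z$. Then $A$ preserves each $M_k$, and
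\begin{equation}\label{eq:xA}
\|x\xi\|^2\le|F|\,\la A\xi,\xi\ra\qquad\text{for }\xi\in\cH^\infty.
\end{equation}

\noindent
{\bf Step 1:} We show that the closure $\oline A$ of $A|_{M_k}$ is selfadjoint in $\oline{M_k}$. The space $M_k$ is spanned by vectors $m=uv$, where $v\in\cD$ and $u$ is a word of total degree $k$ in homogeneous letters. Fix such a vector, and let $\ell$ be the length of $u$.

Call the degrees of the end segments $z_i\cdots z_n$ of a word $z_1\cdots z_n$ its \emph{heights}. The words that make up the elements $u^*A^nu$, $n\ge0$, have only finitely many different heights. These are the heights of $u$ and the numbers $0$, $k$ and $k+\deg z$ for $z\in F$. Choose $R$ larger than all of them, and larger than the absolute degrees of the elements of $F$ and the letters of $u$. Choose spaces $\fb^n$ as in (LB) containing these elements.

Let $S$ be the smallest set which contains $\varepsilon F$ and $\varepsilon$ times the letters of $u$ and $u^*$, and which is closed under those brackets whose degree lies in $[-R,R]$. For small $\varepsilon>0$, the proof of Lemma~\ref{lem:sat} gives $\sum_{z\in S}\|z\|\le\frac18$.

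Lemma~\ref{lem:count}, and hence \eqref{eq:48}, remains true for words in $S$ all of whose heights are at most $R$. To see this, note that a word with a negative height lies in $U(\fa)\fp^-$ by PBW, so $E$ annihilates it. The recursion \eqref{eq:rec} never raises heights. So each word on its right hand side is either annihilated by $E$ or has all heights in $[0,R]$. In the second case the new letter has degree in $[-R,R]$, being a difference of two such numbers, and therefore belongs to $S$.

Apply Theorem~\ref{thm:heat} to $\fb:=\fb^0\cap\h$ and $Y:=S\cap\fb^0$. The vector $P_tv$ is the limit in $V_\fb$ of a sequence $v_i\in\cD$. By \eqref{eq:E},
\[ \|A^nuw\|^2=\la E(u^*A^{2n}u)w,w\ra\qquad\text{for } w\in\cD, \]
and $E(u^*A^{2n}u)\in U(\fb^0)$ acts continuously on $V_\fb$. Hence $(A^nuv_i)_i$ is a Cauchy sequence for every $n$. The limit $m_t:=\lim_iuv_i$ thus lies in the domain of all powers of $\oline A$, and \eqref{eq:48} yields
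\[ \|\oline A^{\,n}m_t\|^2=\la E(u^*A^{2n}u)P_tv,P_tv\ra\le C\,|F|^{2n}(48/\varepsilon)^{4n+2\ell}(4n+2\ell)!. \]
It follows that $\|\oline A^{\,n}m_t\|\le C_1^{n+1}(2n)!$ for some $C_1$. Moreover,
\[ \|m_t-m\|^2=\la E(u^*u)(P_tv-v),P_tv-v\ra\to0\qquad\text{for } t\to0. \]
Since $\oline A\ge0$, the claim follows from (F3).

\smallskip\noindent
{\bf Step 2:} Let $p$ be the projection onto $\oline M$, which maps $\cH_k$ onto $\oline{M_k}$, and let $\xi\in\cH_k^\infty$. By Step~1, $(1+A)M_k$ is dense in $\oline{M_k}$. Choose $m_i\in M_k$ with $(1+A)m_i\to p(1+A)\xi$. Then $(m_i)$ converges, and so does $(xm_i)$ by \eqref{eq:xA}. For $m\in M_k$ we have
\[ \lim_i\la m_i,(1+A)m\ra=\la(1+A)\xi,m\ra=\la\xi,(1+A)m\ra, \]
so that $m_i\to p\xi$. For $m\in M$ we then get $\lim_i\la xm_i,m\ra=-\la\xi,xm\ra=\la x\xi,m\ra$, so that $xm_i\to px\xi$.

Thus the closure of $(1\pm x)M$ contains $p(1\pm x)\xi$. These vectors are total in $\oline M$, because $\sum_k\cH_k^\infty$ is a core for $\partial\pi(x)$ by (F2). This proves \eqref{eq:C}.
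\end{proof}

\appendix
\section{A heat semigroup on smooth vectors}\label{app}

Let $(\rho,V)$ be a smooth unitary representation of a Lie group $H$, and let $\fb\subseteq\h$ be a Banach subalgebra. On $V^\infty$ we consider the norms
\[ \|v\|_n:=\sup\{\|x_1\cdots x_kv\|:0\le k\le n,\ x_i\in\fb,\ \|x_i\|\le1\}. \]
Let $V_\fb$ be the Fr\'echet space obtained by completion. Since the operators $x_1\cdots x_k$ are closable, $V_\fb$ embeds into $V$. The action of $x\in\fb$ extends continuously to $V_\fb$, where it agrees with $\partial\rho(x)$. If $H$ is a Banach--Lie group and $\fb=\h$, then $V_\fb=V^\infty$ by (F1).

For $x,y\in\fb$, the curve $\Ad(\exp(-ty))e^{t\ad y}x$ in $\h$ has zero derivative, so that $\Ad(\exp y)|_\fb=e^{\ad y}$. Hence $\rho(\exp y)$ acts on $V_\fb$, with $\|\rho(\exp y)v\|_n\le e^{n\|y\|}\|v\|_n$.

Skew-symmetry gives $\|v\|_n^2\le\|v\|_{2n}\|v\|$. Therefore
\begin{equation}\label{eq:interp}
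\text{a sequence that is bounded in $V_\fb$ and converges in $V$ converges in $V_\fb$.}
\end{equation}

\begin{thm}\label{thm:heat}
Let $Y\subseteq\fb_\C$ be countable with $\sum_{y\in Y}\|y\|\le\frac18$. Then there is a semigroup $(P_t)_{t>0}$ of contractions of $V$ such that the following hold for every $v\in V_\fb$.
\begin{description}
\item[\rm(i)] $P_tv$ lies in the closed convex hull, in $V_\fb$, of the orbit of $v$ under the group generated by $\exp\fb$. For $t\to0$ we have $P_tv\to v$ in $V_\fb$.
\item[\rm(ii)] $\|y_1\cdots y_nP_tv\|\le e^{t+1/(4t)}\,8^nn!\,\|v\|$ for all $n\ge0$ and $y_i\in Y$.
\end{description}
\end{thm}

\begin{proof}
{\bf Step 1: The Laplacian.} Let $W$ be the set of non-associative words in the letters $(y,\mathrm{Re})$ and $(y,\mathrm{Im})$, $y\in Y$. For $w\in W$ define $y_w\in\fb$ as follows. For a letter, $y_w$ is the corresponding real or imaginary part, and $y_{(ww')}:=[y_w,y_{w'}]$. The sum $\tau_N$ of the $\|y_w\|$ over words of length at most $N$ satisfies $\tau_N\le\frac14+\tau_{N-1}^2$, so that $\tau_N\le\frac12$. In particular $\sigma:=\sum_w\|y_w\|^2$ is finite. We may assume $\sigma>0$. The series
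\[ \Delta:=-\sum_{w\in W}y_w^2 \]
defines a positive symmetric operator on $V_\fb$, with $\|\Delta v\|_n\le\sigma\|v\|_{n+2}$. Let $\widetilde\Delta$ be its Friedrichs extension, and put $P_t:=e^{-t\widetilde\Delta}$.

\smallskip\noindent
{\bf Step 2: A random walk.} Let $\mu_s$ be the probability measure on $H$ which, for each $w$ with $y_w\ne0$, puts mass $\|y_w\|^2/(2\sigma)$ at each of the points $\exp(\pm sy_w/\|y_w\|)$. Put $R_s:=\int\rho\,d\mu_s$. The series $R_s^jv=\int\rho(g)v\,d\mu_s^{*j}(g)$ converges in $V_\fb$, and its sum lies in the closed convex hull described in (i). We claim that
\begin{equation}\label{eq:walk}
\|R_s^jv\|_n\le e^{n^2js^2}\|v\|_{2n}.
\end{equation}

Let $x_1,\dots,x_k$, $k\le n$, lie in the unit ball of $\fb$. In the projective tensor power $\fb^{\otimes2k}$ consider the element $\theta:=x_k\otimes\cdots\otimes x_1\otimes x_1\otimes\cdots\otimes x_k$. The functional
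\[ B(z_1\otimes\cdots\otimes z_{2k}):=(-1)^k\la z_1\cdots z_{2k}v,v\ra \]
has norm at most $\|v\|_{2n}^2$. By convexity,
\[ \|x_1\cdots x_kR_s^jv\|^2\le\int\|x_1\cdots x_k\rho(g)v\|^2\,d\mu_s^{*j}(g)=B(\Gamma^j\theta), \]
where $\Gamma:=\int\Ad(g^{-1})^{\otimes2k}\,d\mu_s(g)$. The operator $\Gamma$ is an average of operators $\cosh(sD_w)$, where $D_w$ is the action of $\ad(y_w/\|y_w\|)$ on the tensor power. Since $\|D_w\|\le2k$, we have $\|\Gamma\|\le\cosh(2ks)\le e^{2n^2s^2}$. This proves \eqref{eq:walk}.

\smallskip\noindent
{\bf Step 3: Proof of (i).} For $m\in\N$ define $s>0$ by $s^2=2\sigma t/m$. We use the spectral theorem and the inequalities
\[ |\cos\lambda-1+\tfrac12\lambda^2|\le\tfrac1{24}\lambda^4,\qquad|e^{-\lambda}-1+\lambda|\le\tfrac12\lambda^2\quad(\lambda\ge0). \]
They show that $R_sv$ and $P_{t/m}v$ both differ from $v-\frac tm\Delta v$ by at most $\frac18s^4\|v\|_4$. With \eqref{eq:walk} we obtain
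\[ \|R_s^mv-P_tv\|\le\sum_{j<m}\big\|P_{t/m}^{m-1-j}(R_s-P_{t/m})R_s^jv\big\|\le ms^4e^{32\sigma t}\|v\|_8, \]
which tends to $0$ for $m\to\infty$. By \eqref{eq:walk} and \eqref{eq:interp}, $R_s^mv\to P_tv$ in $V_\fb$, and $\|P_tv\|_n\le e^{2n^2\sigma t}\|v\|_{2n}$. Another application of \eqref{eq:interp} shows that $P_tv\to v$ in $V_\fb$.

\smallskip\noindent
{\bf Step 4: A commutator estimate.} Put $L:=1+\Delta$. For $\xi\in V_\fb$ define
\[ q(\xi)^2:=\la L\xi,\xi\ra=\|\xi\|^2+\sum_w\|y_w\xi\|^2,\qquad a_n(\xi):=\sup_{w_1,\dots,w_n}q(y_{w_1}\cdots y_{w_n}\xi), \]
and $a_{-1}(\xi):=\|\xi\|$. These numbers are finite, and
\begin{equation}\label{eq:an}
\|y_{w_1}\cdots y_{w_n}\xi\|\le a_{n-1}(\xi)\qquad\text{for } n\ge0.
\end{equation}

Let $X=y_{w_1}\cdots y_{w_n}$ with $n\ge1$. For $I\subseteq\{1,\dots,n\}$, let $X_I$ be the ordered product of the factors indexed by $I$, and let $\ad_I$ be the ordered product of the corresponding operators $\ad y_{w_i}$. On $V_\fb$ we have
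\[ LX=XL-\sum_{I\ne\emptyset}(\ad_I\Delta)X_{I^c},\qquad\ad_I\Delta=-\sum_{J\subseteq I}\sum_w(\ad_Jy_w)(\ad_{I\setminus J}y_w). \]
By construction, $\ad_Jy_w=y_{w'}$ for a word $w'$ that depends \emph{injectively} on $w$. The Cauchy--Schwarz inequality therefore gives
\[ |\la(\ad_I\Delta)\zeta,\zeta'\ra|\le2^{|I|}q(\zeta)q(\zeta')\qquad\text{for }\zeta,\zeta'\in V_\fb. \]
Moving $y_{w_1}$ to the other side and using \eqref{eq:an}, we also get $|\la XL\xi,X\xi\ra|\le a_{n-2}(L\xi)\,q(X\xi)$. Inserting both bounds into $q(X\xi)^2=\la LX\xi,X\xi\ra$ leads to
\begin{equation}\label{eq:nelson}
a_n(\xi)\le a_{n-2}(L\xi)+\sum_{k=1}^n\binom nk2^ka_{n-k}(\xi)\qquad\text{for } n\ge1.
\end{equation}

\noindent
{\bf Step 5: Proof of (ii).} Put $\xi:=P_tv$, which lies in $V_\fb$ by (i), and $C:=e^{t+1/(4t)}\|v\|$. For $\lambda\ge1$ we have $\lambda^{m/2}\le m!\,e^{\sqrt\lambda}$ and $\sqrt\lambda-t(\lambda-1)\le t+1/(4t)$. Hence $\|(1+\widetilde\Delta)^{m/2}\xi\|\le C\,m!$ for all $m\ge0$. This proves the cases $n=-1$ and $n=0$ of the inequality
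\[ a_n(L^j\xi)\le C\,4^{n+1}(n+1+2j)!\qquad\text{for all } j\ge0. \]
The general case follows by induction on $n$. Indeed, since
\[ \binom nk(n-k+1+2j)!\le\frac{(n+1+2j)!}{k!}, \]
the recursion \eqref{eq:nelson} bounds $a_n(L^j\xi)$ by $C\,4^{n+1}(n+1+2j)!$ times
\[ \frac1{16}+\sum_{k\ge1}\frac{2^{-k}}{k!}=\frac1{16}+\sqrt e-1<1. \]
Now \eqref{eq:an} gives $\|y_{w_1}\cdots y_{w_n}\xi\|\le C\,4^nn!$. Each $y\in Y$ has the form $y_w+iy_{w'}$, and (ii) follows.
\end{proof}

\begin{cor}\label{cor:core}
Suppose that every finite subset of $\h$ lies in a Banach subalgebra, as is the case if $H$ is a Banach--Lie group. Then every $H$-invariant subspace $\cD\subseteq V^\infty$ which is dense in $V$ is dense in $V^\infty$ for the graph topology.
\end{cor}

\begin{proof}
Let $v\in V^\infty$ and $u_1,\dots,u_r\in U(\h_\C)$. Choose a Banach subalgebra $\fb$ and a finite set $Y\subseteq\fb$ as in Theorem~\ref{thm:heat} such that all $u_k$ are polynomials in $Y$. Pick $v_i\in\cD$ with $v_i\to v$ in $V$.

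By part (i) of the theorem, $u_kP_tv\to u_kv$ for $t\to0$. By part (ii), $u_kP_tv_i\to u_kP_tv$ for $i\to\infty$ and fixed $t$. By part (i) again, $P_tv_i$ lies in the closure of $\cD$ in $V_\fb$. So $v$ can be approximated by elements of $\cD$ simultaneously in the seminorms $\|u_k\,\cdot\,\|$, $k=1,\dots,r$.
\end{proof}

\end{document}
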